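\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\mE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Interacting CFT$_d$ as $SO(d,2)$-invariant TFT$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Mello Koch and Ramgoolam expressed the correlators of the free scalar in four dimensions as amplitudes of a genus zero two dimensional topological field theory (TFT$_2$) with $SO(4,2)$ symmetry, and later extended this to examples in perturbation theory. We establish the correspondence non-perturbatively, for bosonic operators of any spin in every $d$-dimensional CFT with a discrete spectrum and absolutely convergent radial quantization. The TFT$_2$ is built from positive and negative energy representations by Wick contraction, with the undeformed action of the conformal algebra. It is unitary whenever the CFT is. Local operators are represented by explicit infinite series of oscillators. Their amplitudes are the correlators, their TFT$_2$ product is exactly the operator product expansion, and the TFT$_2$ crossing equation evaluated on them is the bootstrap equation. We also prove that non-additive scaling dimensions force such series to have unbounded degree and, for heavy scalars, non-normalizable modes.
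\end{abstract}

\tableofcontents

\section{Introduction}

This paper extends the correspondence between conformal field theory and two dimensional topological field theory from free fields to interacting theories. The correspondence was found by de Mello Koch and Ramgoolam \cite{dMR}. They attach to a circle the space
\begin{equation}\label{W}
\cW=\bigoplus_{n=0}^\infty \mathrm{Sym}^n(V_+\oplus V_-),
\end{equation}
where $V_+$ is the positive energy representation of $SO(4,2)$ generated by the free scalar and $V_-$ is its dual. A sphere with $k$ incoming circles is assigned the sum over Wick contractions of the invariant pairing between $V_+$ and $V_-$. Local operators become states labelled by points of spacetime, amplitudes become correlators, and the product becomes the operator product expansion (OPE). The same construction with another $V_+$ gives what we call a \emph{generalized free} TFT$_2$.

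Section 9.5 of \cite{dMR} proposes that five features survive in interacting theories. These are a state space made of positive and negative energy representations, a positive inner product, a non-degenerate pairing, the identification of the product with the OPE, and the identification of associativity with crossing. The construction of the correlators is left there to be done case by case. Subsequent progress has been perturbative. A one-loop conformal integral was related to intertwiners in \cite{II}, following \cite{FL}. One-loop anomalous dimensions in a sector of $\mathcal N=4$ super Yang-Mills theory, and at the Wilson-Fisher fixed point, were incorporated in \cite{Pert} by deforming the action of the conformal algebra on tensor products. The review \cite{Rev} describes the general correspondence as a conjecture.

We give one construction which has all five features and applies to every CFT obeying the conditions of Section \ref{sec:data}. Positivity of course requires a unitary CFT. As in \cite{Pert}, the dimensions and OPE coefficients are the input. No coupling constant or Lagrangian is involved, and nothing is deformed. The TFT$_2$ is itself generalized free, and the interactions are carried by the states which represent local operators.

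Section \ref{sec:eqs} recalls the genus zero equations, lists the assumptions on the CFT and states the main theorem. It ends with a toy model, a polynomial in Gaussian variables whose mean is one and whose higher moments all vanish. Section \ref{sec:space} describes the state space, which is built from countably many copies of the space of states of the CFT and of its dual.

Section \ref{sec:map} contains the central construction. To every matrix $a$ on the space of states of the CFT we attach, equivariantly, a state $\Phi(a)$ of the TFT$_2$. Wick contraction of these commuting objects reproduces symmetrized matrix multiplication. For two factors the formula is
\begin{equation}\label{jordan}
\Phi(a)\cdot\Phi(b)=\Phi\big(\tfrac12(ab+ba)\big).
\end{equation}
Symmetrization loses nothing when it is applied to local operators at separated points, because all their orderings are expansions of one correlator. Section \ref{sec:corr} makes this precise and obtains all the correlators, with a single regulator for all Wick patterns. Section \ref{sec:ope} obtains the OPE as an identity between states.

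Section \ref{sec:cross} treats the converse question. The construction can be applied to candidate CFT data which are not known to obey crossing. The crossing equation of the TFT$_2$ then holds on the resulting states exactly when the data solve the bootstrap equation. Section \ref{sec:nogo} proves two obstructions to using states as simple as those of the free theory. Section \ref{sec:disc} discusses the scope of the results.

Several ingredients have precedents. Ordering operators by an auxiliary label goes back to Feynman \cite{Feynman}, and auxiliary oscillators are a standard way to write path ordered products \cite{GN}. Complex commuting random variables represent quantum expectation values in the positive $P$-representation \cite{DG}. Cancellations among Gaussian moments of the kind in our toy model appear in Long's counterexamples to the Gaussian moments conjecture \cite{Long}. The additional step here is a recursion which turns an identity between expectation values into the equivariant identity between states (\ref{jordan}).

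\section{Genus zero TFT$_2$ equations and CFT data}\label{sec:eqs}

\subsection{The equations and their generalized free solutions}

We take $d\ge2$ and use generators $D,P_\mu,K_\mu,M_{\mu\nu}$ of $so(d,2)$, with $[D,P_\mu]=P_\mu$ and $[D,K_\mu]=-K_\mu$. In a unitary representation
\begin{equation}\label{herm}
D^\dagger=D,\qquad P_\mu^\dagger=K_\mu,\qquad M_{\mu\nu}^\dagger=-M_{\mu\nu}.
\end{equation}
Our $K_\mu$ differs by a sign from that of \cite{dMR}. As there, invariance means invariance under the Lie algebra.

An invariant genus zero TFT$_2$ in the sense of \cite{dMR} is a representation $\cW$ with a countable basis $e_A$, together with symmetric invariant arrays $\eta_{AB}$ and $C_{ABC}$. The pairing $\eta$ has an inverse $\tilde\eta$, which defines the product $C_{AB}{}^{E}=C_{ABC}\tilde\eta^{CE}$. There is a unit $e_0$, with $C_{AB0}=\eta_{AB}$ and $\eta_{A0}=\delta_{A0}$. Finally the crossing equation
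\begin{equation}\label{crossing}
C_{AB}{}^{E}C_{CD}{}^{F}\eta_{EF}=C_{BC}{}^{E}C_{AD}{}^{F}\eta_{EF}
\end{equation}
holds. It is equivalent to associativity.

We describe the solution (\ref{W}) by polynomials. Choose dual bases $v_\alpha$ of $V_+$ and $\bar v^\alpha$ of $V_-$. We call these vectors \emph{oscillators}, and say that $v_\alpha$ and $\bar v^\alpha$ are conjugate. Let $\cW$ be the algebra of polynomials in the oscillators. Let $\mE$ be the complex Gaussian average, given by Wick's theorem with
\begin{equation}
\mE[v_\alpha\bar v^\beta]=\delta_\alpha^\beta,\qquad \mE[v_\alpha v_\beta]=\mE[\bar v^\alpha\bar v^\beta]=0 .
\end{equation}
Take the normal ordered monomials as the basis $e_A$, with $e_0=1$, and put
\begin{equation}
\eta_{AB}=\mE[e_Ae_B],\qquad C_{A_1\cdots A_k}=\mE[e_{A_1}\cdots e_{A_k}].
\end{equation}
Normal ordering removes contractions within a circle, so these are the amplitudes of \cite{dMR}. Each basis vector pairs only with its conjugate, and does so with a positive coefficient, so $\tilde\eta$ exists. Both sides of (\ref{crossing}) are finite sums equal to $\mE[e_Ae_Be_Ce_D]$. The Lie algebra acts by derivations which preserve the elementary contraction, so the amplitudes are invariant.

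\subsection{Infinite linear combinations}

Already for the free field, a local operator is an infinite linear combination $\Psi=\Psi^Ae_A$. Let $\widehat\cW$ be the space of all such combinations. The pairing $\eta$ identifies it with the space of linear functionals on $\cW$.

Amplitudes of such states need a summation rule. For example, the free two-point amplitude of \cite{dMR} is a sum of two series, one convergent for $|x_1|>|x_2|$ and the other for $|x_1|<|x_2|$. Choose an increasing sequence of finite sets of oscillators, closed under conjugation and exhausting all oscillators. Let $T_\Lambda$, for $\Lambda=1,2,\ldots$, keep only the $e_A$ built from the $\Lambda$th set. For $w\in\cW$ define
\begin{equation}\label{amp}
C(w,\Psi_1,\ldots,\Psi_k)=\lim_{t\to0^+}\ \lim_{\Lambda\to\infty}\ \mE\Big[w\prod_{r=1}^k T_\Lambda e^{-tD^2}\Psi_r\Big],
\end{equation}
when the limits exist. The oscillators are taken to be eigenvectors of $D$, so $e^{-tD^2}$ just rescales each $e_A$.

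The choice $w=1$ gives the amplitude $\la\Psi_1\otimes\cdots\otimes\Psi_k\ra_{\mathrm{TFT}}$. The product $\Psi_1\cdot\Psi_2$ is the functional $w\mapsto C(w,\Psi_1,\Psi_2)$. Its components are the sums $\Psi_1^A\Psi_2^BC_{AB}{}^E$, evaluated by the same rule. For states depending on positions, we take the limit near configurations of distinct points on the unit sphere, and continue analytically from there.

\subsection{CFT data and the main theorem}\label{sec:data}

By a CFT we mean the following data of radial quantization.

\begin{itemize}
\item[(A1)] \emph{Discrete spectrum.} The space of states $H_+$ is a representation of $so(d,2)$ with a basis $|i\ra$ of eigenvectors of $D$. The eigenvalues $E_i$ are real, and only finitely many basis vectors have eigenvalue below any given bound. The dual basis $\la i|$ spans $H_-$. The vacuum $|0\ra$ and its dual $\la0|$ are invariant.
\end{itemize}

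A \emph{matrix} is an arbitrary array $a^i{}_j=\la i|a|j\ra$. We write $\one$ for the identity matrix and $\la a\ra=\la0|a|0\ra$. A generator $\cL$ has finitely many nonzero entries in each row and column, so it acts on all matrices by $a\mapsto[\cL,a]$.

\begin{itemize}
\item[(A2)] \emph{Covariance.} Each bosonic local operator $\cO$, of dimension $\Delta$, gives a matrix $\cO(x)$ for $x\ne0$ which obeys the conformal Ward identities. In particular
\begin{equation}\label{scal}
\cO(x)^i{}_j=|x|^{E_i-E_j-\Delta}\,\cO(x/|x|)^i{}_j .
\end{equation}
Here $\cO$ is any component of a primary or a descendant. Its entries are three-point functions, fixed by the dimensions and OPE coefficients.

\item[(A3)] \emph{Convergence.} Let $\Pi_\lambda$ project on the eigenspace $D=\lambda$. For $|x_1|>\cdots>|x_k|>0$ the series
\begin{equation}\label{radial}
\sum_{\lambda_1,\ldots,\lambda_{k-1}}\la i|\cO_1(x_1)\Pi_{\lambda_1}\cO_2(x_2)\cdots\Pi_{\lambda_{k-1}}\cO_k(x_k)|j\ra
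\end{equation}
converges absolutely.

\item[(A4)] \emph{Locality.} The sum (\ref{radial}) extends to a real analytic function of distinct nonzero points, symmetric under permutations of the pairs $(\cO_r,x_r)$. We write $[\cO_1(x_1)\cdots\cO_k(x_k)]$ for the matrix of these functions. Its vacuum entry is the correlator.

\item[(A5)] \emph{OPE.} For $0<|x-y|<|y|$,
\begin{equation}
[\cO_1(x)\cO_2(y)]=\sum_m c_{12}^m(x-y)\,\cO_m(y).
\end{equation}
The sum is over the local operators corresponding to the states $|m\ra$, and $c_{12}^m$ is homogeneous of degree $E_m-\Delta_1-\Delta_2$. Each entry converges absolutely when the terms are grouped by dimension.
\end{itemize}

These conditions are modelled on the axioms of \cite{HK,Mor}; see \cite{PRER} for convergence in unitary theories. Condition (A3) asks for absolute convergence of the multiple series, which is more than convergence of the iterated sums. In a unitary theory it holds if, for all $0<q<1$ and $|x|=1$, $\mathrm{tr}\,q^D$ is finite and the operators $q^D\cO(x)q^D$ are bounded. Indeed a term of (\ref{radial}) is then at most a constant times $\prod_r(q^{-2}|x_{r+1}|/|x_r|)^{\lambda_r}$, and $q$ can be taken close to $1$.

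\begin{theorem}
Given \emph{(A1)}, there is a generalized free TFT$_2$ and an injective $so(d,2)$-equivariant linear map $\Phi$ from matrices to $\widehat\cW$, with $\Phi(\one)=1$. Put $\Phi_m(x)=\Phi(\cO_m(x))$.
\begin{enumerate}
\item If $H_+$ is unitary, so is the TFT$_2$.
\item Under \emph{(A1)--(A4)}, for all local operators and all $k$,
\begin{equation}\label{main1}
\la\Phi_1(x_1)\otimes\cdots\otimes\Phi_k(x_k)\ra_{\mathrm{TFT}}=\la\cO_1(x_1)\cdots\cO_k(x_k)\ra_{\mathrm{CFT}} .
\end{equation}
\item Under \emph{(A1)--(A5)}, for $0<|x-y|<|y|$,
\begin{equation}\label{main2}
\Phi_1(x)\cdot\Phi_2(y)=\sum_m c_{12}^m(x-y)\,\Phi_m(y)
\end{equation}
holds for the coefficient of every basis vector $e_A$.
\item Under \emph{(A1)--(A3)} alone, the two sides of \emph{(\ref{crossing})}, contracted with four of these states, are the conformal block sums in the two channels, wherever these sums are defined in the sense of Section \ref{sec:cross}.
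\end{enumerate}
\end{theorem}

By equivariance, the states $\Phi_m(x)$ obey the same Ward identities as the operators $\cO_m(x)$.

\subsection{Toy model: a Gaussian integral with one nonzero moment}

Take three oscillators $\xi,\alpha,\beta$ and their conjugates, and set
\begin{equation}\label{mu}
\mu=(1-\xi)(\bar\xi+\alpha\bar\alpha+\beta\bar\beta).
\end{equation}
Wick's theorem gives $\mE[(1-\xi)^m\bar\xi^{\,j}]=(-1)^j m!/(m-j)!$ for $j\le m$, and $\mE[(\alpha\bar\alpha+\beta\bar\beta)^r]=(r+1)!$. Expanding the second factor of $\mu^m$ therefore gives
\begin{equation}
\mE[\mu^m]=m!\sum_{j=0}^m(-1)^j\binom mj(m-j+1).
\end{equation}
The sum is an $m$th finite difference of a linear function. Hence
\begin{equation}\label{mom}
\mE[\mu]=1,\qquad \mE[\mu^m]=0\quad\text{for } m\ge2 .
\end{equation}
Below, each chain of Wick contractions will end on one factor of $\mu$. Equation (\ref{mom}) will remove all terms with more than one chain.

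\section{State space and inner product}\label{sec:space}

The oscillators carry a \emph{generation} $N\ge1$. Generation $N$ contains three singlets $\xi_N,\alpha_N,\beta_N$ and their conjugates, from which we form $\mu_N$ as in (\ref{mu}). For each \emph{level} $n\ge1$ it also contains oscillators
\begin{equation}
z_{N,n,i},\ \ y_{N,n,i}\quad\text{transforming as }|i\ra,\qquad
\bar z_{N,n}^{\,i},\ \ \bar y_{N,n}^{\,i}\quad\text{transforming as }\la i| .
\end{equation}
We call these the \emph{indexed} oscillators, and call $E_i$ their energy label. Thus $V_+$ is a direct sum of countably many copies of $H_+$ and of the trivial representation. Let $\cW$ be the corresponding generalized free TFT$_2$. The cutoff $T_\Lambda$ keeps the singlets with $N\le\Lambda$ and the indexed oscillators with $N,n,E_i\le\Lambda$.

Suppose $H_+$ is unitary, and take the basis $|i\ra$ orthonormal. Let $\rho$ be the antilinear algebra automorphism of $\cW$ which exchanges each oscillator with its conjugate. On each copy of $H_+$ it is the map $|\psi\ra\mapsto\la\psi|$. Since $\cL$ acts on $H_-$ by $\la\psi|\mapsto-\la\psi|\cL$, we have $\rho(\cL w)=-\cL^\dagger\rho(w)$. This holds first on oscillators, and then on all polynomials by the Leibniz rule. The form
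\begin{equation}
g(w,w')=\eta(\rho(w),w')
\end{equation}
therefore obeys (\ref{herm}). It is positive definite, because $g(w,w)$ is the Gaussian integral of $|w|^2$. This is the unitarity condition of \cite{dMR}, and proves part 1.

\section{Matrices as states of the TFT$_2$}\label{sec:map}

Only (A1) is used in this section.

\subsection{The recursion}

Fix a generation $N$ and suppress its label on the oscillators. Define $X_0=\one$ and, for $n\ge1$,
\begin{equation}
X_n=\sum_{i,j}\bar z_n^{\,i}\,y_{n,j}\,|i\ra\la j|,\qquad
Y_n(a)=\sum_{i,j}a^i{}_j\,z_{n,i}\,\bar y_n^{\,j}.
\end{equation}
Contracting these two objects substitutes a matrix for $X_n$:
\begin{equation}\label{subst}
\mE[Y_n(a)X_n]=a .
\end{equation}
Now define linear maps $F_N$ recursively, starting from $F_0(a)=\la a\ra$, by
\begin{align}
R_N(a)&=\sum_{n=1}^\infty\frac1n\Big(Y_n(aX_{n-1})+\mu_N\,F_{N-1}(aX_{n-1})\Big),\label{R}\\
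F_N(a)&=\la a\ra+R_N\big(a-\la a\ra\one\big).\label{F}
\end{align}
The maps act on the matrix part of their arguments. For instance, when $n\ge1$,
\[
F_{N-1}(aX_n)=\sum_{i,j}\bar z_n^{\,i}\,y_{n,j}\,F_{N-1}\big(a|i\ra\la j|\big).
\]
Different values of the summation variables give different monomials in the indexed oscillators of generation $N$. So $F_N(a)$ is a well defined formal series in the indexed oscillators of the first $N$ generations, with coefficients polynomial in the singlets. Clearly $F_N(\one)=1$.

The factors $Y_n$ and $X_{n-1}$ in (\ref{R}) have different levels. By induction, \emph{no monomial of $F_N(a)$ contains an indexed oscillator together with its conjugate}.

\subsection{Equivariance}

We claim that $\cL\, F_N(a)=F_N([\cL,a])$. This holds for $N=0$ because the vacuum is invariant. The transformation laws of the oscillators give
\begin{equation}
\cL\,Y_n(a)=Y_n([\cL,a]),\qquad \cL\cdot X_n=-[\cL,X_n],
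\end{equation}
where $\cL\cdot X_n$ denotes the action on the oscillators in the entries of $X_n$. If $f$ is either $Y_n$ or $F_{N-1}$, the Leibniz rule and the inductive hypothesis give
\begin{equation}
\cL\,f(aX_{n-1})=f\big([\cL,aX_{n-1}]-a[\cL,X_{n-1}]\big)=f\big([\cL,a]X_{n-1}\big).
\end{equation}
Each monomial receives finitely many contributions here, since $\cL$ has finite rows and columns. As $\mu_N$ is a singlet, $R_N$ is equivariant. So is $F_N$, because $[\cL,\one]=0$ and $\la[\cL,a]\ra=0$.

\subsection{The product formula}

Let $a_\Lambda$ be the matrix obtained from $a$ by keeping only the entries with $E_i,E_j\le\Lambda$. Let a superscript $\Lambda$ mean that indexed oscillators with level or energy label above $\Lambda$ are set to zero. Then $F_N^\Lambda(a)$ is a polynomial. It depends only on $a_\Lambda$, by induction and the identity $(aX_n^\Lambda)_\Lambda=a_\Lambda X_n^\Lambda$. In particular $F_N^\Lambda(\one_\Lambda)=1$.

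Write $\mE_N$ for the Gaussian average over generation $N$ alone, and
\begin{equation}
S(a_1,\ldots,a_k)=\frac1{k!}\sum_{\pi\in S_k}a_{\pi(1)}\cdots a_{\pi(k)}
\end{equation}
for the symmetrized product. We will show that, for $1\le k\le\Lambda$,
\begin{equation}\label{key}
\mE_N\big[F_N^\Lambda(a_1)\cdots F_N^\Lambda(a_k)\big]=F_{N-1}^\Lambda\big(S(a_{1\Lambda},\ldots,a_{k\Lambda})\big).
\end{equation}
This is an identity between polynomials, involving only matrices on a finite dimensional space with identity $\one_\Lambda$. We drop the label $\Lambda$ during its proof.

Consider first the same statement with $R_N$ on the left. For two factors, the terms in which the indexed oscillators of generation $N$ can be fully contracted are
\[
\tfrac12\mu_N Y_1(a)F_{N-1}(bX_1)+\tfrac12\mu_N Y_1(b)F_{N-1}(aX_1)+\mu_N^2F_{N-1}(a)F_{N-1}(b).
\]
By (\ref{subst}) the first two average to $F_{N-1}(\frac12(ba+ab))$. The third averages to zero by (\ref{mom}).

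For general $k$, expand $R_N(a_1)\cdots R_N(a_k)$. In each term, every factor has a level $n$ and is either of type $Y$ or of type $\mu$. Let $k_n$ be the number of factors at level $n$, and let $m_n$ of them be of type $\mu$. The term contains $k_n-m_n$ oscillators $z_n$ and $k_{n+1}$ oscillators $\bar z_n$. Its average therefore vanishes unless
\begin{equation}\label{count}
k_{n+1}=k_n-m_n\qquad\text{for all }n\ge1 .
\end{equation}
Summing over $n$ shows that the power of $\mu_N$ is $\sum_nm_n=k_1$. The $k_n$ are non-increasing and add up to $k$, so $k_1\ge1$. The singlets of generation $N$ occur nowhere else, so (\ref{mom}) forces $k_1=1$.

It follows from (\ref{count}) that there is exactly one factor at each of the levels $1,\ldots,k$, and that only the last is of type $\mu$. None of these levels has been removed by the cutoff. The surviving terms are
\begin{equation}
\frac{\mu_N}{k!}\,F_{N-1}(a_{\pi(k)}X_{k-1})\prod_{n=1}^{k-1}Y_n(a_{\pi(n)}X_{n-1}),\qquad \pi\in S_k .
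\end{equation}
Apply (\ref{subst}) at levels $1,\ldots,k-1$ in turn. It replaces $X_1$ by $a_{\pi(1)}$, then $X_2$ by $a_{\pi(2)}a_{\pi(1)}$, and so on. Summing over $\pi$ gives
\begin{equation}\label{keyR}
\mE_N[R_N(a_1)\cdots R_N(a_k)]=F_{N-1}\big(S(a_1,\ldots,a_k)\big).
\end{equation}
This also holds for $k=0$, with the empty product equal to $\one$, because $F_{N-1}(\one)=1$.

Finally write $a_r=a_r'+\la a_r\ra\one$, so that $F_N(a_r)=R_N(a_r')+\la a_r\ra$. Expand the left side of (\ref{key}) and apply (\ref{keyR}) to each term. The result is the expansion of the right side, since $S$ is multilinear and is unchanged when an argument $\one$ is deleted. This proves (\ref{key}).

\subsection{The state $\Phi(a)$}

For $w\in\cW$, choose $N$ and $\Lambda$ at least as large as the generations, and the levels and energy labels, which occur in $w$. Define
\begin{equation}
\ell_w(a)=\mE\big[w\,F_N^\Lambda(a)\big].
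\end{equation}
Increasing $\Lambda$ adds only monomials containing an oscillator whose conjugate occurs neither in that monomial nor in $w$. These average to zero. Increasing $N$ has no effect, by the case $k=1$ of (\ref{key}); in the language of probability the $F_N^\Lambda(a)$ form a martingale. So $\ell_w(a)$ is independent of the choices. It is a \emph{finite} linear combination of the entries of $a$, and $\ell_1(a)=\la a\ra$.

We define $\Phi(a)\in\widehat\cW$ by $\eta(w,\Phi(a))=\ell_w(a)$. Its partial sums in the basis $e_A$ are
\begin{equation}\label{partial}
T_\Lambda\Phi(a)=F_\Lambda^\Lambda(a),
\end{equation}
because both sides are polynomials in the retained oscillators and pair in the same way with every such polynomial.

We have $\Phi(\one)=1$. The map $\Phi$ is equivariant, because $F_N$ is equivariant and $\mE$ is invariant. It is injective, because $w=1$ gives $\la a\ra$ while $w=\bar z_{1,1}^{\,i}\,y_{1,1,j}$ gives $a^i{}_j-\la a\ra\delta^i_j$.

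Combining (\ref{key}) at $N=\Lambda$ with (\ref{partial}), we obtain
\begin{equation}\label{master}
\mE\Big[w\prod_{r=1}^kT_\Lambda\Phi(a_r)\Big]=\ell_w\big(S(a_{1\Lambda},\ldots,a_{k\Lambda})\big)
\end{equation}
whenever $\Lambda\ge k$ and $T_{\Lambda-1}w=w$.

\section{Amplitudes and correlators}\label{sec:corr}

If $Dw=-\omega w$, equivariance shows that $\ell_w(a)$ involves only entries with $E_i-E_j=\omega$. The regulator therefore acts as
\begin{equation}
e^{-tD^2}\Phi(a)=\Phi(a^{(t)}),\qquad (a^{(t)})^i{}_j=e^{-t(E_i-E_j)^2}a^i{}_j .
\end{equation}
We apply (\ref{master}) to $a_r=\cO_r(x_r)^{(t)}$. Since $\ell_w$ involves finitely many entries, it suffices to study one entry $(i,j)$ of one ordered product.

Write $\tau_r=\log|x_r|$ and fix the directions $x_r/|x_r|$. By (\ref{scal}), the series (\ref{radial}) is $\prod_r|x_r|^{-\Delta_r}$ times
\begin{equation}\label{dirichlet}
\sum_\omega c_\omega e^{\omega\cdot\tau},\qquad
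\omega=(E_i-\lambda_1,\ \lambda_1-\lambda_2,\ \ldots,\ \lambda_{k-1}-E_j).
\end{equation}
The regulator multiplies each term by $e^{-t|\omega|^2}$, and the cutoff restricts the sum to $\lambda_r\le\Lambda$. The following statement is proved in Appendix \ref{app:sum}.

\begin{lemma}
Suppose that $f(\tau)=\sum_\omega c_\omega e^{\omega\cdot\tau}$ converges absolutely for $\tau_1>\cdots>\tau_k$. Then
\[
f_t(\tau)=\sum_\omega c_\omega e^{\omega\cdot\tau-t|\omega|^2}
\]
converges absolutely for all $\tau\in\mathbb R^k$ and $t>0$. If moreover $f$ continues holomorphically to $\{|\mathrm{Re}\,\zeta|<\delta,\ |\mathrm{Im}\,\zeta|<3\delta\}\subset\mathbb C^k$, then $f_t(\tau)\to f(\tau)$ as $t\to0^+$ for all real $\tau$ with $|\tau|<\delta/3$, whatever the ordering of the $\tau_r$.
\end{lemma}

By (A3) and the first statement, the limit $\Lambda\to\infty$ in (\ref{amp}) exists. When the directions are distinct, (A4) supplies the continuation to $\tau=0$. The number $\delta$ can be chosen locally uniformly in the directions. By the second statement, the limit $t\to0^+$ exists on an open neighbourhood of the configurations of distinct points on the unit sphere.

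The symmetry in (A4) says that all $k!$ orderings have the same limit. On this neighbourhood we therefore have
\begin{equation}\label{general}
C\big(w,\Phi_1(x_1),\ldots,\Phi_k(x_k)\big)=\ell_w\big([\cO_1(x_1)\cdots\cO_k(x_k)]\big).
\end{equation}
The right side is real analytic on the connected space of distinct nonzero points, so it is also the unique analytic continuation of the left side. Taking $w=1$ proves part 2.

As a check, let $H_+$ be the Fock space of the free scalar, with creation and annihilation operators $b^\dagger,b$. By (\ref{master}), the amplitudes of the states $\Phi(b^\dagger)$ and $\Phi(b)$ are generated by
\[
\la0|e^{p\cdot b^\dagger+q\cdot b}|0\ra=e^{p\cdot q/2}.
\]
They are Wick sums with elementary contraction $\frac12$. These are the amplitudes of the positive and negative energy components of the field in \cite{dMR}, including its normalization $1/\sqrt2$.

\section{The product and the OPE}\label{sec:ope}

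Equation (\ref{general}) holds for every $w\in\cW$, and so determines the product of two states completely. With $k=2$, condition (A5) gives
\begin{equation}
\eta\big(w,\Phi_1(x)\cdot\Phi_2(y)\big)=\ell_w\big([\cO_1(x)\cO_2(y)]\big)
=\sum_m c_{12}^m(x-y)\,\ell_w(\cO_m(y)).
\end{equation}
We may take $\ell_w$ inside the sum because it involves finitely many entries. Since $\ell_w(\cO_m(y))=\eta(w,\Phi_m(y))$, this proves part 3. The identity operator in the OPE is represented by the unit of the TFT$_2$, and there are no additional terms.

The recursion over generations is what makes this possible. Equation (\ref{key}) with $N=1$ shows that the series $F_1(\cO(x))$ already have the correct amplitudes. But their products reduce to the OPE only after the first generation is averaged out. In general, generation $N$ enforces the OPE against all test vectors made from earlier generations. Each $w\in\cW$ contains finitely many generations, so for $\Phi$ the OPE holds against all of $\cW$.

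\section{TFT$_2$ crossing and the bootstrap equation}\label{sec:cross}

Now take candidate data obeying only (A1)--(A3), and four distinct points on the unit sphere. There are eight orderings in which the operators $1,2$ are either the first two or the last two. In each of them, the sum over the middle state in the vacuum entry of (\ref{radial}) is the conformal block expansion in the channel $(12)(34)$.

We say that the block sum $G_{12|34}$ is \emph{defined} at the given configuration if these eight series continue to one and the same analytic function near it. We use the same definition for $G_{23|14}$. When both are defined, the bootstrap equation \cite{RRTV} is the statement that they are equal. For $d\ge3$ any four points can be mapped conformally to the unit sphere, so no cross ratios are lost.

Put $a_r=\cO_r(x_r)^{(t)}$ and contract (\ref{crossing}) with $\Phi(a_1)^A\Phi(a_2)^B\Phi(a_3)^C\Phi(a_4)^D$. We sum in the order prescribed by the gluing: first over the outer circles of each three-holed sphere, and then over the circle joining them. We let $t\to0^+$ at the end.

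By (\ref{master}) and the first part of the Lemma, the sums over $A,B$ and over $C,D$ on the left produce the states $\Phi(S(a_1,a_2))$ and $\Phi(S(a_3,a_4))$. This is (\ref{jordan}). A second use of (\ref{master}), now with $w=1$, evaluates the sum over $E,F$ as
\begin{equation}
\tfrac18\big\la(a_1a_2+a_2a_1)(a_3a_4+a_4a_3)+(a_3a_4+a_4a_3)(a_1a_2+a_2a_1)\big\ra .
\end{equation}
All the energy sums here converge absolutely. The eight terms are the eight orderings described above, and by the Lemma each tends to $G_{12|34}$. The same argument applies to the right side of (\ref{crossing}). Thus
\begin{equation}
\eta(\Phi_1\cdot\Phi_2,\ \Phi_3\cdot\Phi_4)=G_{12|34},\qquad
\eta(\Phi_2\cdot\Phi_3,\ \Phi_1\cdot\Phi_4)=G_{23|14}.
\end{equation}
This proves part 4 and completes the proof of the Theorem.

On finite linear combinations, (\ref{crossing}) is automatic. On the states of local operators it asserts that two orders of summation agree, and this assertion is the bootstrap equation.

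\section{Constraints from non-additive dimensions}\label{sec:nogo}

In \cite{dMR} each local operator has finite degree in the oscillators, and the elementary field has normalizable modes. We now show that non-additive dimensions obstruct both properties. The arguments do not depend on our choice of $\Phi$.

\subsection{The degree must be unbounded}

The difficulty of reconciling anomalous dimensions with tensor products motivates the deformation in \cite{Pert}. In the undeformed theory it takes the following form.

\begin{proposition}
In any generalized free TFT$_2$, let $\Phi_m(x)$ be states with real analytic components which obey \emph{(\ref{main2})}, with convergence as in \emph{(A5)}. If $\Phi_1$ and $\Phi_2$ are nonzero and have finite degree, then the CFT has a local operator of dimension exactly $\Delta_1+\Delta_2$.
\end{proposition}

\begin{proof}
Let the degrees be $p$ and $q$, with top components $\Phi_1^{\rm top}$ and $\Phi_2^{\rm top}$. The component of degree $p+q$ of the product contains no contraction. It is the ordinary product $\Phi_1^{\rm top}(x)\Phi_2^{\rm top}(y)$ of formal power series. Each of its coefficients is a finite sum, so it is unaffected by the summation rule and is analytic at $x=y$.

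By analyticity we can choose $y$ so that both top components are nonzero there. Formal power series have no zero divisors, so some coefficient of the product is nonzero at $x=y$. Put $x=y+su$ with $|u|=1$. By (\ref{main2}) this coefficient is an absolutely convergent sum $\sum_\lambda b_\lambda s^{\lambda-\Delta_1-\Delta_2}$ over the spectrum. As $s\to0^+$, the smallest $\lambda$ with $b_\lambda\neq0$ dominates. The limit is finite and nonzero, so this $\lambda$ equals $\Delta_1+\Delta_2$.
\end{proof}

In particular, an operator of dimension $\Delta$ needs a state of unbounded degree whenever $2\Delta$ is absent from the spectrum.

\subsection{The modes cannot be normalizable}

Let $d\ge3$. Consider a state obeying the Ward identities of a scalar primary of dimension $\Delta$. Expand it as
\begin{equation}\label{modes}
\Psi(x)=\sum_{\omega\in\mathbb R}|x|^{\omega-\Delta}\Psi_\omega(\hat x),\qquad
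\Psi_\omega[h]=\int_{S^{d-1}}h(\hat x)\Psi_\omega(\hat x),
\end{equation}
where $\hat x=x/|x|$ and $h$ is a spherical harmonic. The mode $\Psi_\omega[h]$ has $D=\omega$. We call the modes \emph{normalizable} if they lie in a representation with a positive definite inner product obeying (\ref{herm}).

\begin{proposition}
If $\Delta\ge d/2+1$ and the modes are normalizable, then $\Psi_\omega=0$ unless $\omega\in\pm\Delta+\mathbb Z$. Consequently every invariant three-point amplitude on the modes of three such states vanishes, unless $\Delta_1\pm\Delta_2\pm\Delta_3$ is an integer for some choice of signs.
\end{proposition}

\begin{proof}
We use the standard method for testing unitarity of degenerate principal series, as in \cite{HT}. By Schur's lemma, the squared norm of $\Psi_\omega[h]$ is $\nu_{\omega,l}\int|h|^2$ for harmonics of degree $l$, with $\nu_{\omega,l}\ge0$. Appendix \ref{app:modes} derives from $P_\mu^\dagger=K_\mu$ the relations
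\begin{equation}\label{norms}
(l\pm\omega+d-\Delta)\,\nu_{\omega\pm1,l+1}=(l\pm\omega+\Delta)\,\nu_{\omega,l}.
\end{equation}
Suppose $\nu_{\omega,l}>0$ with $\omega\notin\pm\Delta+\mathbb Z$. None of the coefficients in (\ref{norms}) vanishes at frequencies in $\omega+\mathbb Z$. Non-vanishing therefore propagates along the steps $(\pm1,\pm1)$, and gives $\nu_{\omega',0}>0$ for all $\omega'\in\omega+l+2\mathbb Z$.

The interval $[-\Delta,\Delta-d]$ has length at least $2$. It therefore contains such an $\omega'$, which cannot be an endpoint. Then $\omega'+d-\Delta<0<\omega'+\Delta$, and (\ref{norms}) gives $\nu_{\omega'+1,1}<0$. This is a contradiction.

The last statement follows because invariance under $D$ requires $\omega_1+\omega_2+\omega_3=0$.
\end{proof}

For example, in $d=4$ a scalar with $\Delta\ge3$, $3\Delta\notin\mathbb Z$ and $\la\cO\cO\cO\ra\neq0$ cannot be represented by normalizable modes in any unitary TFT$_2$.

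\section{Discussion and future directions}\label{sec:disc}

\subsection{Scope of the correspondence}

The Theorem represents a given CFT. It does not prove that a particular interacting CFT exists, and it does not compute OPE coefficients. For the three dimensional Ising model, or for the bosonic operators of $\mathcal N=4$ super Yang-Mills theory at finite coupling, it applies provided the expected properties (A1)--(A5) hold.

The TFT$_2$ and the map $\Phi$ depend only on the representation $H_+$ and its vacuum. The genus zero equations on $\cW$ therefore place no restriction on the spectrum. The OPE coefficients enter through the states $\Phi_m(x)$, and can be read back from them because $\Phi$ is injective. The dynamical constraint is the extension of (\ref{crossing}) to these states.

\subsection{Open problems}

Our $V_+$ contains $H_+$ with infinite multiplicity. The free scalar needs far less, and the results of Section \ref{sec:nogo} do not decide whether an interacting theory can be realized with finite multiplicities.

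Three extensions are not treated here. Fermionic operators would need a graded version of the equations of \cite{dMR}. Logarithmic theories would need a non-diagonalizable $D$. Non-integer $d$ would need a version of Section \ref{sec:map} for the diagram algebras of \cite{Pert}. As in \cite{dMR}, the torus amplitude diverges and the construction is confined to genus zero.

\appendix

\section{Proof of the summation lemma}\label{app:sum}

The argument is the classical one for Gaussian kernels on deformed contours, as used for example in \cite{BT}. Let $\Gamma$ be the cone $\tau_1>\cdots>\tau_k$, and take $\sigma\in\Gamma$. The inequality
\[
\omega\cdot\tau-t|\omega|^2\le\omega\cdot\sigma+|\tau-\sigma|^2/4t
\]
proves the first statement.

For the second, the series for $f$ converges locally uniformly on the tube $\Gamma+i\mathbb R^k$, by convexity of the exponential. Its sum is holomorphic there, and is bounded on $\sigma+i\mathbb R^k$. The tube meets the box $B=\{|\mathrm{Re}\,\zeta|<\delta,\ |\mathrm{Im}\,\zeta|<3\delta\}$ in a convex set. On this set the sum agrees with the assumed continuation, since the two agree at its real points. So $f$ is holomorphic on the union of the tube and $B$.

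Choose $|\sigma|<\delta/3$, and let $|\tau|<\delta/3$. Gaussian integration term by term gives
\begin{equation}
f_t(\tau)=\frac{1}{i^k(4\pi t)^{k/2}}\int_{\sigma+i\mathbb R^k}f(\zeta)\,e^{(\zeta-\tau)^2/4t}\,d^k\zeta ,
\end{equation}
where $(\zeta-\tau)^2=\sum_r(\zeta_r-\tau_r)^2$. Let $\chi:\mathbb R^k\to[0,1]$ be smooth, equal to $1$ for $|u|\le\delta$ and to $0$ for $|u|\ge2\delta$. Deform the contour linearly to
\begin{equation}
\zeta(u)=\tau+(1-\chi(u))(\sigma-\tau)+iu,\qquad u\in\mathbb R^k .
\end{equation}
Only a compact part of the contour moves, and it stays inside $B$. The integrand is a closed form, so by Stokes' theorem the integral is unchanged.

On the new contour $f$ and the Jacobian are bounded. For $|u|\ge\delta$,
\[
\mathrm{Re}\,(\zeta-\tau)^2\le\tfrac49\delta^2-|u|^2\le-\tfrac12|u|^2,
\]
so the contribution of this region tends to zero with $t$. The remaining region gives
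\[
(4\pi t)^{-k/2}\int_{|u|\le\delta}f(\tau+iu)\,e^{-|u|^2/4t}\,d^ku,
\]
which tends to $f(\tau)$.

\section{Action of $P_\mu$ and $K_\mu$ on modes}\label{app:modes}

The Ward identities of a scalar primary are
\[
P_\mu\Psi=\partial_\mu\Psi,\qquad K_\mu\Psi=\big(2x_\mu(x\cdot\partial+\Delta)-x^2\partial_\mu\big)\Psi .
\]
Let $\nabla_\mu$ be the gradient along the unit sphere. Inserting (\ref{modes}) gives
\[
P_\mu\Psi_\omega=\big((\omega+1-\Delta)\hat x_\mu+\nabla_\mu\big)\Psi_{\omega+1},\qquad
K_\mu\Psi_\omega=\big((\omega-1+\Delta)\hat x_\mu-\nabla_\mu\big)\Psi_{\omega-1}.
\]
The transpose of $\nabla_\mu$ is $-\nabla_\mu+(d-1)\hat x_\mu$. For a harmonic $h$ of degree $l$, write $\hat x_\mu h=h^++h^-$, with $h^\pm$ harmonic of degree $l\pm1$. Then $\nabla_\mu h=-l\,h^++(l+d-2)h^-$. Integrating by parts,
\begin{align}
P_\mu\Psi_\omega[h]&=(\omega+l+d-\Delta)\,\Psi_{\omega+1}[h^+]+(\omega-l+2-\Delta)\,\Psi_{\omega+1}[h^-],\\
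K_\mu\Psi_\omega[h]&=(\omega-l-d+\Delta)\,\Psi_{\omega-1}[h^+]+(\omega+l-2+\Delta)\,\Psi_{\omega-1}[h^-].
\end{align}
Choose $h$ of degree $l$ and $h'$ of degree $l+1$ with $\int\overline{h'}\,\hat x_1 h\neq0$, for instance powers of $\hat x_1+i\hat x_2$. Dividing the identity
\[
g\big(\Psi_{\omega+1}[h'],P_1\Psi_\omega[h]\big)=g\big(K_1\Psi_{\omega+1}[h'],\Psi_\omega[h]\big)
\]
by this integral gives (\ref{norms}) with the upper signs. The identity
\[
g\big(\Psi_{\omega-1}[h'],K_1\Psi_\omega[h]\big)=g\big(P_1\Psi_{\omega-1}[h'],\Psi_\omega[h]\big)
\]
gives it with the lower signs.

\end{document}
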